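\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\vp}{\varphi}

\begin{document}

\title[Rigidity of stable $(r+1)$-th capillary hypersurfaces]{A short proof of the rigidity of stable $(r+1)$-th capillary hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo, Li and Xia classified the stable compact $(r+1)$-th capillary hypersurfaces in a Euclidean half-space, and those supported on a horosphere that have an elliptic point. We give one short proof of both theorems. On the span of two explicit functions, the second variation is minus an integral of squares. Some nontrivial combination of the two has mean zero, and stability then forces umbilicity. We also prove the converse directly.
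\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Among closed hypersurfaces of constant mean curvature in a space form, only geodesic spheres are stable under volume-preserving variations. This is the theorem of Barbosa--do Carmo \cite{BdC} and Barbosa--do Carmo--Eschenburg \cite{BCE}. Its counterpart for higher-order mean curvatures was obtained in \cite{ACC,ACR,BC}.

The corresponding problem with boundary concerns capillary hypersurfaces, which have constant mean curvature and meet a given support at a constant angle. In a ball it was taken up by Ros--Vergasta \cite{RV} and Ros--Souam \cite{RS}, and solved in full by Wang--Xia \cite{WX}. For a hyperplane and a horosphere the answers are due to Souam and to Guo--Wang--Xia.

\begin{theorem}[\cite{So,GWX}]\label{thm-cmc}
The stable compact immersed capillary hypersurfaces in a Euclidean half-space are the spherical caps. Those supported on a horosphere in $\mathbb H^{n+1}$ are the totally umbilical ones.
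\end{theorem}

An \emph{$(r+1)$-th capillary hypersurface} has constant $(r+1)$-th mean curvature $H_{r+1}$ and a constant contact angle $\theta\in(0,\pi)$. Damasceno--Elbert \cite{DE} defined stability for such hypersurfaces through a linearized operator. Guo--Li--Xia \cite{GLX} defined it through an energy, varied with the volume and the angle held fixed, and proved the three statements below. An \emph{elliptic point} is a point where every principal curvature is positive.

\begin{theorem}[\cite{GLX}]\label{thm-half}
For $1\le r\le n-1$, the stable compact immersed $(r+1)$-th capillary hypersurfaces in $\overline{\mathbb R^{n+1}_+}$ are exactly the spherical caps.
\end{theorem}

\begin{theorem}[\cite{GLX}]\label{thm-horo}
For $1\le r\le n-1$, let $M$ be a compact immersed $(r+1)$-th capillary hypersurface supported on a horosphere in $\mathbb H^{n+1}$, and suppose that $M$ has an elliptic point. Then $M$ is stable exactly when it is totally umbilical and not totally geodesic.
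\end{theorem}

\begin{corollary}[\cite{GLX}]\label{cor-free}
If $\theta=\pi/2$, the elliptic point need not be assumed in Theorem \ref{thm-horo}.
\end{corollary}

In \cite{GLX} the two theorems have separate proofs. Each starts from a higher-order Minkowski formula, which singles out a test function of mean zero, and each uses the Newton--Maclaurin inequalities. The horosphere also requires several identities for boundary integrals, two auxiliary functions, and a preliminary stability argument showing that a normalizing integral is nonzero.

We replace these steps by one formula, valid in both spaces. Let $\kappa\in\{0,1\}$ be the principal curvature of the support, $h$ the shape operator, $P_r$ the Newton tensor and $J_r$ the Jacobi operator. There are two explicit functions $\omega$ and $s$, both satisfying the linearized angle condition, such that for \emph{all} $\alpha,\beta\in\mathbb R$
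\begin{equation}\label{key}
\int_M\vp J_r\vp=\int_M\Big(|E^T|^2\tr(AP_rA)+\ip{P_rAE^T}{AE^T}\Big),
\end{equation}
where $E^T$ is the tangential part of the vertical coordinate field and
\begin{equation}\label{phiA}
\vp=\alpha\omega+\beta s,\qquad A=\alpha(h+\kappa\cos\theta\,I)+\beta I .
\end{equation}
If $P_r>0$, the integrand on the right of \eqref{key} is a sum of squares. Some $(\alpha,\beta)\ne(0,0)$ makes $\int_M\vp=0$, and we never need to know which. Stability then gives $A=0$, which is umbilicity. The proof of \eqref{key} uses Green's formula and the divergence theorem for two vector fields.

The ingredients come from earlier work. The functions $\omega,s$ and the field $Z$ below appear in \cite{So,GWX,GLX}, and the test functions used there lie in the span of $\omega$ and $s$. For the horosphere and their particular coefficients, Guo--Li--Xia reach the right side of \eqref{key} in expanded form, following \cite{GWX}. What we add is that the formula holds for all coefficients and in both spaces, that its integrand is a sum of squares, and that it has a short direct proof. Ma--Ma--Yang \cite{MMY} recently gave a unified treatment of Lorentzian analogues with $r=0$, based on a Minkowski formula.

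For the converse, \cite{GLX} appeals to the known case $r=0$; see also \cite{DE}. We include a proof by the Bochner method of Shenfeld--van Handel \cite{SvH}, which Mei--Wang--Weng--Xia \cite{MWWX} adapted to Euclidean capillary bodies.

Section \ref{sec2} sets up a common model for the two spaces. Section \ref{sec3} recalls the stability inequality and verifies it for umbilical hypersurfaces. Section \ref{sec4} proves \eqref{key} and the classification. Appendix \ref{app} derives the stability inequality from the energy, so that no result of \cite{GLX} is assumed.

\section{Preliminaries}\label{sec2}

For $\kappa\in\{0,1\}$ let
\[
\bar M=\{x\in\mathbb R^{n+1}:1+\kappa x_{n+1}>0\},\qquad \bar g=\ip{\cdot}{\cdot}=V^2\delta,\qquad V=\frac1{1+\kappa x_{n+1}},
\]
where $\delta$ is the Euclidean metric, and let $\Pi=\{x_{n+1}=0\}$. If $\kappa=0$, then $\Pi$ is a hyperplane in $\mathbb R^{n+1}$. If $\kappa=1$, it is a horosphere in $\mathbb H^{n+1}$. Put
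\[
E=\p_{n+1},\qquad X=\sum_{i=1}^{n+1}x_i\p_i,\qquad \rho=x_{n+1}V .
\]
Then $|E|=V=1-\kappa\rho$ and $\bar\n\rho=E$. The formula for the connection of a conformal metric gives
\begin{equation}\label{ambient}
\bar\n_YE=-\kappa VY,\qquad 
\bar\n_YX=VY-\frac{\kappa}{V}\big(\ip YE X-\ip YX E\big).
\end{equation}

Throughout, $x:M^n\to\bar M$, $n\ge2$, is an immersion of a compact connected oriented manifold whose boundary is nonempty and is mapped into $\Pi$. We write $\nu$ for the unit normal, $hY=\bar\n_Y\nu$ for the shape operator, and $\mu$ for the outer unit conormal. As in \cite{GLX}, the contact angle is a constant $\theta\in(0,\pi)$, defined by
\begin{equation}\label{angle}
E=\cos\theta\,\nu-\sin\theta\,\mu\quad\text{on }\p M .
\end{equation}
When we assert that an umbilical hypersurface is stable, it is oriented so that $h>0$, again as in \cite{GLX}. We omit the measures from integrals.

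Define on $M$
\[
e=\ip E\nu,\qquad s=\ip X\nu,\qquad Z=\frac{sE-eX}{V}=\frac{sE^T-eX^T}{V}.
\]
Note that $|E^T|^2=V^2-e^2$. Taking normal and tangential parts in \eqref{ambient}, we get
\begin{gather}
\n\rho=E^T,\qquad \n V=-\kappa E^T,\qquad \n e=hE^T,\qquad \n s=hX^T-\kappa Z,\label{grad}\\
\n E^T=-\kappa VI-eh,\qquad \n X^T=VI-sh+(\text{a skew-symmetric term}).\label{hess}
\end{gather}

On $\p M$ we have $\rho=0$, $V=1$, $e=\cos\theta$ and $\ip XE=0$. Hence \eqref{angle} gives
\begin{equation}\label{bdry}
E^T=-\sin\theta\,\mu,\qquad \ip X\mu=s\cot\theta,\qquad \ip Z\mu=-\frac{s}{\sin\theta}\qquad\text{on }\p M.
\end{equation}
Since $e$ is constant on $\p M$, the vector $\n e=-\sin\theta\,h\mu$ is a multiple of $\mu$. So $\mu$ is an eigenvector of $h$, and of every polynomial in $h$.

Let $\sigma_j=\binom nj H_j$ be the $j$-th elementary symmetric function of the principal curvatures. The Newton tensors are $P_0=I$ and $P_{j+1}=\sigma_{j+1}I-P_jh$. In a space form they are divergence-free \cite{Re}. We also need the following classical fact.

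\begin{prop}[{see \cite[Proposition 3.2]{BC}}]\label{garding}
If $\sigma_{r+1}$ is constant and $M$ has an elliptic point, then $P_r>0$ on $M$.
\end{prop}

Indeed, the vector of principal curvatures stays in the component of $\{\sigma_{r+1}>0\}\subset\mathbb R^n$ that contains the positive cone. On that component the partial derivatives of $\sigma_{r+1}$ are positive \cite[\S1]{CNS}, and they are the eigenvalues of $P_r$.

\section{$(r+1)$-th capillary hypersurfaces and their stability}\label{sec3}

From now on $0\le r\le n-1$ and $\sigma_{r+1}$ is constant. The Jacobi operator and the linearized angle condition are
\begin{gather}
J_ru=\dv(P_r\n u)+\big(\tr(P_rh^2)-\kappa^2\tr P_r\big)u,\label{jacobi}\\
\n_\mu u=qu\ \text{ on }\p M,\qquad q=\frac{\kappa+\cos\theta\,\ip{h\mu}{\mu}}{\sin\theta}.\label{robin}
\end{gather}
Since $\mu$ is an eigenvector of $P_r$, Green's formula gives
\begin{equation}\label{green}
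\int_MuJ_rv=\int_MvJ_ru\qquad\text{whenever $u$ and $v$ satisfy \eqref{robin}.}
\end{equation}

\begin{definition}\label{def-stable}
Let $\mathcal F$ consist of the functions $\vp\in C^\infty(M)$ that satisfy \eqref{robin} and $\int_M\vp=0$. We call $M$ \emph{stable} if
\begin{equation}\label{stable}
-\int_M\vp J_r\vp\ge0\qquad\text{for all }\vp\in\mathcal F .
\end{equation}
\end{definition}

This is the form in which \cite{GLX} uses stability. Appendix \ref{app} shows that it agrees with the variational definition.

\begin{prop}\label{admissible}
The function $\omega=V-e\cos\theta$ is positive, and both $\omega$ and $s$ satisfy \eqref{robin}.
\end{prop}

\begin{proof}
Positivity follows from $|e|\le V$. By \eqref{grad},
\begin{equation}\label{gradomega}
\n\omega=-(\kappa I+\cos\theta\,h)E^T .
\end{equation}
On $\p M$, \eqref{bdry} now gives $\n_\mu\omega=q\sin^2\theta=q\omega$ and $\n_\mu s=\ip{h\mu}{\mu}\ip X\mu-\kappa\ip Z\mu=qs$.
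\end{proof}

The next proposition is the ``if'' part of all three statements. It is not used in the proof of rigidity.

\begin{prop}\label{umbilical}
If $h=\Lambda I$ with a constant $\Lambda>0$, then $M$ is stable.
\end{prop}

\begin{proof}
Here $M$ has constant curvature $k=\Lambda^2-\kappa^2$, and $J_r=\binom{n-1}{r}\Lambda^rJ_0$ with $J_0=\Delta+nk$. So we may take $r=0$. By \eqref{hess} and \eqref{gradomega},
\[
\n^2\omega+k\omega I=\gamma I,\qquad \gamma=(\Lambda+\kappa\cos\theta)(\Lambda V+\kappa e),
\]
and $\gamma$ is constant by \eqref{grad}. The operator $\omega J_0$ with the condition \eqref{robin} is self-adjoint in $L^2(\omega^{-1}dA)$ and has discrete spectrum. Since $\omega$ is a positive eigenfunction, its eigenvalue $n\gamma$ is the largest one and is simple. The functions in $\mathcal F$ are orthogonal to $\omega$ in this space. It therefore suffices to show that every eigenvalue $\lambda<n\gamma$ is nonpositive.

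Let $u$ be an eigenfunction for $\lambda$. Put $B=\n^2u+kuI$ and $N=(\tr B)I-B$, so that $\tr B=J_0u=\lambda u/\omega$. The Ricci identity gives $\dv N=0$. For $Y$ tangent to $\p M$, \eqref{hess} and \eqref{bdry} give $\n_Y\mu=qY$. As $q$ is constant, $\n^2u(Y,\mu)=Y(qu)-qY(u)=0$, so $\mu$ is an eigenvector of $N$. By \eqref{robin}, the field $N(\omega\n u-u\n\omega)$ is then tangent to $\p M$. Integrating its divergence and using $|B|^2\ge(\tr B)^2/n$, we obtain
\[
0=\int_M\Big(\omega\big((\tr B)^2-|B|^2\big)-(n-1)\gamma\,u\tr B\Big)
\le\frac{n-1}{n}\,\lambda(\lambda-n\gamma)\int_M\frac{u^2}{\omega}.
\]
Hence $\lambda\le0$.
\end{proof}

\section{Rigidity in a half-space and on a horosphere}\label{sec4}

\subsection{Key formulae}

Write $P=P_r$, $J=J_r$ and $h_\theta=h+\kappa\cos\theta\,I$. Since $\sigma_{r+1}$ is constant, $Ph=\sigma_{r+1}I-P_{r+1}$ is divergence-free, as is $P$.

\begin{lemma}\label{lem-div}
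If $S$ is a linear combination of $P$ and $Ph$ with constant coefficients, then
\begin{align}
\dv(SE^T)&=-\kappa V\tr S-e\tr(Sh),\label{divE}\\
\dv(SX^T)&=V\tr S-s\tr(Sh),\label{divX}\\
\dv(SZ)&=-(\kappa s+e)\tr S.\label{divZ}
\end{align}
\end{lemma}

\begin{proof}
As $S$ is symmetric and divergence-free, the first two formulae follow from \eqref{hess}. Use them and \eqref{grad} to take the divergence of $VSZ=s\,SE^T-e\,SX^T$:
\begin{align*}
V\dv(SZ)-\kappa\ip{SZ}{E^T}={}&-V(\kappa s+e)\tr S\\
&+\ip{SE^T}{hX^T-\kappa Z}-\ip{SX^T}{hE^T}.
\end{align*}
The inner products cancel because $S$ commutes with $h$. This proves \eqref{divZ}.
\end{proof}

Let $a=\tr P$, $b=\tr(Ph)$ and $c=\tr(Ph^2)$. By \eqref{grad}, \eqref{gradomega} and Lemma \ref{lem-div},
\begin{align*}
\dv(P\n\omega)&=\kappa V(\kappa a+b\cos\theta)+e(\kappa b+c\cos\theta),\\
\dv(P\n s)&=bV-cs+\kappa a(\kappa s+e).
\end{align*}
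Adding the zeroth-order term $c-\kappa^2a$ of $J$, we find
\begin{equation}\label{Jphi}
J\omega=V\tr(Ph_\theta h)+\kappa e\tr(Ph_\theta),\qquad Js=bV+\kappa ae .
\end{equation}

\begin{prop}\label{prop-key}
Formula \eqref{key} holds for $\vp=\alpha\omega+\beta s$ and $A=\alpha h_\theta+\beta I$, for all $\alpha,\beta\in\mathbb R$.
\end{prop}

\begin{proof}
For $A_1,A_2$ in the span of $h_\theta$ and $I$, let
\[
G(A_1,A_2)=\int_M\Big(|E^T|^2\tr(PA_1A_2)+\ip{PA_1E^T}{A_2E^T}\Big).
\]
This form is symmetric, and the right side of \eqref{key} is $G(A,A)$. By \eqref{green} and Proposition \ref{admissible}, it suffices to prove
\begin{equation}\label{three}
\int_M\omega J\omega=G(h_\theta,h_\theta),\qquad \int_M\omega Js=G(I,h_\theta),\qquad \int_MsJs=G(I,I).
\end{equation}

For the first two identities, let $S=PA$, so that \eqref{Jphi} reads $J\vp=V\tr(Sh)+\kappa e\tr S$. The function $\zeta=e-V\cos\theta$ vanishes on $\p M$ and satisfies
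\[
\n\zeta=h_\theta E^T,\qquad V\omega=|E^T|^2+e\zeta,\qquad e\omega=|E^T|^2\cos\theta+V\zeta .
\]
Therefore, by \eqref{divE},
\begin{align*}
\omega J\vp&=|E^T|^2\tr(Sh_\theta)-\zeta\dv(SE^T)\\
&=|E^T|^2\tr(Sh_\theta)+\ip{SE^T}{h_\theta E^T}-\dv(\zeta SE^T).
\end{align*}
Integration gives $\int_M\omega J\vp=G(A,h_\theta)$. Now take $(\alpha,\beta)=(1,0)$ and $(0,1)$.

For the third identity, let
\[
W=X^T+eZ+\rho\,(E^T-hZ).
\]
On $\p M$, \eqref{bdry} gives $\ip W\mu=s\cot\theta-s\cot\theta=0$, and so $\ip{PW}{\mu}=0$. By Lemma \ref{lem-div} and \eqref{grad},
\begin{align*}
\dv(PX^T)&=aV-bs,\\
\dv(e\,PZ)&=-ae(\kappa s+e)+\ip{PhE^T}{Z},\\
\dv(\rho\,PE^T)&=-\rho(\kappa aV+be)+\ip{PE^T}{E^T},\\
\dv(-\rho\,PhZ)&=\rho\,b(\kappa s+e)-\ip{PhE^T}{Z}.
\end{align*}
Add these four lines and use $1-\kappa\rho=V$:
\[
\dv(PW)=a(V^2-e^2)+\ip{PE^T}{E^T}-s(bV+\kappa ae).
\]
The last term is $-sJs$, so integration gives the third identity in \eqref{three}.
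\end{proof}

\subsection{Rigidity}

\begin{theorem}\label{thm-rigid}
If $M$ is stable and $P_r>0$, then $h$ is a constant multiple of $I$.
\end{theorem}

\begin{proof}
Choose $(\alpha,\beta)\ne(0,0)$ so that $\vp=\alpha\omega+\beta s$ has mean zero. Then $\vp\in\mathcal F$ by Proposition \ref{admissible}. By \eqref{stable} and \eqref{key}, the tensor $A=\alpha h_\theta+\beta I$ vanishes on the set $\Omega=\{E^T\ne0\}$. This set is nonempty, since it contains $\p M$. Hence $\alpha\ne0$, and $h=\Lambda I$ on $\overline\Omega$ for a constant $\Lambda$.

On the open set $M\setminus\overline\Omega$ we have $E^T=0$ and $e=\pm V$, so \eqref{hess} gives $h=\mp\kappa I$. Thus at every point $h$ is one of $\Lambda I$, $\kappa I$, $-\kappa I$. By continuity and connectedness, $h=\Lambda I$ on $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-horo}]
If $M$ is stable, it is totally umbilical by Proposition \ref{garding} and Theorem \ref{thm-rigid}. It is not totally geodesic, because it has an elliptic point. The converse is Proposition \ref{umbilical}.
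\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-half} and Corollary \ref{cor-free}]
The ``if'' parts are Proposition \ref{umbilical}, so let $M$ be stable. We first find a point where $h$ is definite.

In the half-space, $x_{n+1}$ is positive somewhere on $M$. For large $R$, the point of $M$ farthest from $(0,\dots,0,-R)$ is therefore interior, and $h$ is definite there.

For $\kappa=1$ and $\theta=\pi/2$, take a maximum point of $\sum_ix_i^2$ on $M$. The gradient of this function is $2V^{-2}X^T$, and $\ip X\mu=0$ on $\p M$. So the point is critical, with nonpositive Hessian, even if it lies on $\p M$. By \eqref{hess}, $sh\ge VI$ there, and $h$ is again definite.

In both cases Proposition \ref{garding} applies to one of the normals $\pm\nu$. Reversing the normal multiplies $P_r$ by $(-1)^r$, so $P_r$ is definite on $M$. If it were negative definite, a nonzero function of mean zero supported in a small interior ball would violate \eqref{stable}, by the Poincar\'e inequality. Hence $P_r>0$, and Theorem \ref{thm-rigid} gives $h=\Lambda I$ with $\Lambda\ne0$. This proves the corollary.

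In the half-space, $x$ is now a local isometry into a round sphere, with image in a cap and with $\p M$ sent to the rim. It is a covering of this simply connected cap, and hence a diffeomorphism onto it.
\end{proof}

\begin{remark}
Since $P_0=I$, Theorem \ref{thm-rigid} also contains the rigidity part of Theorem \ref{thm-cmc}. Its proof uses the volume constraint only as a single linear condition. Thus, if $P_r>0$ and $M$ is not totally umbilical, the second variation is negative definite on a two-dimensional space of functions satisfying \eqref{robin}.
\end{remark}

\appendix

\section{Derivation of the stability inequality}\label{app}

We check that Definition \ref{def-stable} agrees with the variational definition in \cite{GLX}. The first variation is computed as in \cite{GLX}, specialized to our two supports, which are intrinsically flat.

Let $x_t$ be a variation with $x_t(\p M)\subset\Pi$ and velocity $f\nu+T$, where $T$ is tangent to $M$. By \eqref{angle}, $\ip T\mu=f\cot\theta$ on $\p M$. So $\p M$ moves in $\Pi$ with speed $f/\sin\theta$ along its normal $\bar\nu=\cos\theta\,\mu+\sin\theta\,\nu$. From $\bar\n_t\nu=-\n f+hT$ and \eqref{ambient},
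\begin{equation}\label{dangle}
\p_te=\sin\theta\,(\n_\mu f-qf)\quad\text{on }\p M.
\end{equation}
Hence $f$ satisfies \eqref{robin} if the angle is preserved, which we now assume.

We use the standard formulae \cite{Re,BC}
\begin{gather*}
\p_t\sigma_{j+1}=-J_jf+\ip{T}{\n\sigma_{j+1}},\qquad \p_t\,dA=(\sigma_1f+\dv T)\,dA,\\
\tr P_j=(n-j)\sigma_j,\qquad \tr(P_jh^2)=\sigma_1\sigma_{j+1}-(j+2)\sigma_{j+2}.
\end{gather*}
Let $h'$ be the restriction of $h$ to $T\p M$, and put $\sigma_{-1}=0$. Integration by parts and \eqref{robin} give
\begin{align*}
\frac d{dt}\int_M\sigma_r={}&\int_M\big((r+1)\sigma_{r+1}+\kappa^2(n-r+1)\sigma_{r-1}\big)f\\
&+\int_{\p M}\big(\cos\theta\,\sigma_r(h')-\kappa\,\sigma_{r-1}(h')\big)\frac f{\sin\theta}.
\end{align*}
Let $\hat h$ be the shape operator of $\p M$ in $\Pi$. Since $\nu=\cos\theta\,E+\sin\theta\,\bar\nu$, we have $h'=\sin\theta\,\hat h-\kappa\cos\theta\,I$. The bracket in the boundary integral therefore expands as $\sum_{l=0}^rc_l\sigma_l(\hat h)$, with constants $c_l$.

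Let $\mathcal W_0$ be the signed area swept out by $\p M$, and let $\mathcal W_l=\frac1l\int_{\p M}\sigma_{l-1}(\hat h)$ for $l\ge1$. The same computation for the closed hypersurface $\p M$ of the flat space $\Pi$ gives $\mathcal W_l'=\int_{\p M}\sigma_l(\hat h)f/\sin\theta$. The energy of \cite{GLX}, where the $c_l$ are written out, is defined by $\mathcal E_{-1}=0$, $\mathcal E_0=(n+1)\operatorname{Vol}$ and
\[
\mathcal E_{r+1}=\binom nr^{-1}\Big(\int_M\sigma_r-\sum_{l=0}^rc_l\mathcal W_l\Big)-\frac{r\kappa^2}{n+2-r}\,\mathcal E_{r-1}.
\]
By induction, $\mathcal E_{r+1}'=(n-r)\int_MH_{r+1}f$. If $H_{r+1}$ is constant at $t=0$ and the volume is also preserved, then $f|_{t=0}\in\mathcal F$ and
\[
\mathcal E_{r+1}''(0)=-(n-r)\binom n{r+1}^{-1}\int_MfJ_rf .
\]

It remains to realize each $\vp\in\mathcal F$ by such a variation. Choose a tangent field $T$ equal to $\vp\cot\theta\,\mu$ on $\p M$, a function $\chi$ with $\chi=0$ and $\n_\mu\chi=1$ on $\p M$, and a nonzero function $\eta\ge0$ supported in the interior. In the coordinates of $\bar M$, set
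\[
x_t=x+t(\vp\nu+T)+(\chi\psi_t+m_t\eta)\nu,
\]
with functions $\psi_t$ and numbers $m_t$ to be chosen. Then $x_t(\p M)\subset\Pi$.

At a boundary point, $e$ depends only on $t$ and on the value of $\psi_t$ at that point. By \eqref{dangle}, at $t=0$ and $\psi_0=0$ its derivatives in these two variables are $0$ and $\sin\theta$. The implicit function theorem gives $\psi_t=O(t^2)$ on $\p M$ keeping the angle equal to $\theta$, and we extend $\psi_t$ to $M$ using a collar. The condition $\int_Mf=0$ for all $t$ is then an ordinary differential equation for $m_t$. Its solution with $m_0=0$ is $O(t^2)$, because $\int_M\vp=0$. The resulting variation preserves the volume and the angle, and its initial normal speed is $\vp$.

\begin{thebibliography}{99}

\bibitem{ACC} H. Alencar, M. do Carmo and A. G. Colares, \emph{Stable hypersurfaces with constant scalar curvature}, Math. Z. 213 (1993), 117--131.

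\bibitem{ACR} H. Alencar, M. do Carmo and H. Rosenberg, \emph{On the first eigenvalue of the linearized operator of the $r$-th mean curvature of a hypersurface}, Ann. Global Anal. Geom. 11 (1993), 387--395.

\bibitem{BdC} J. L. Barbosa and M. do Carmo, \emph{Stability of hypersurfaces with constant mean curvature}, Math. Z. 185 (1984), 339--353.

\bibitem{BCE} J. L. Barbosa, M. do Carmo and J. Eschenburg, \emph{Stability of hypersurfaces of constant mean curvature in Riemannian manifolds}, Math. Z. 197 (1988), 123--138.

\bibitem{BC} J. L. Barbosa and A. G. Colares, \emph{Stability of hypersurfaces with constant $r$-mean curvature}, Ann. Global Anal. Geom. 15 (1997), 277--297.

\bibitem{CNS} L. Caffarelli, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second order elliptic equations, III}, Acta Math. 155 (1985), 261--301.

\bibitem{DE} L. Damasceno and M. F. Elbert, \emph{Stable hypersurfaces with constant higher order mean curvature}, arXiv:2212.14130.

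\bibitem{GLX} J. Guo, H. Li and C. Xia, \emph{Stable $(r+1)$-th capillary hypersurfaces}, Rev. Mat. Iberoam. 41 (2025), 1629--1664; arXiv:2311.11333.

\bibitem{GWX} J. Guo, G. Wang and C. Xia, \emph{Stable capillary hypersurfaces supported on a horosphere in the hyperbolic space}, Adv. Math. 409 (2022); arXiv:2111.02289.

\bibitem{MMY} H. Ma, J. Ma and M. Yang, \emph{Rigidity of stable spacelike capillary hypersurfaces in de Sitter and Minkowski spaces}, arXiv:2608.13115.

\bibitem{MWWX} X. Mei, G. Wang, L. Weng and C. Xia, \emph{Alexandrov--Fenchel inequalities for convex hypersurfaces in the half-space with capillary boundary II}, arXiv:2408.13655.

\bibitem{Re} R. C. Reilly, \emph{Variational properties of functions of the mean curvatures for hypersurfaces in space forms}, J. Differential Geom. 8 (1973), 465--477.

\bibitem{RS} A. Ros and R. Souam, \emph{On stability of capillary surfaces in a ball}, Pacific J. Math. 178 (1997), 345--361.

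\bibitem{RV} A. Ros and E. Vergasta, \emph{Stability for hypersurfaces of constant mean curvature with free boundary}, Geom. Dedicata 56 (1995), 19--33.

\bibitem{SvH} Y. Shenfeld and R. van Handel, \emph{Mixed volumes and the Bochner method}, Proc. Amer. Math. Soc. 147 (2019), 5385--5402.

\bibitem{So} R. Souam, \emph{On stable capillary hypersurfaces with planar boundaries}, J. Geom. Anal. 33 (2023); arXiv:2111.01500.

\bibitem{WX} G. Wang and C. Xia, \emph{Uniqueness of stable capillary hypersurfaces in a ball}, Math. Ann. 374 (2019), 1845--1882.

\end{thebibliography}

\end{document}
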